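# Atom lithography with composite light masks: The quantum limit of localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a standing light wave of total pulse area $A$ can localize a uniform beam of two-level atoms. The localization factor $L$, minimized over all time dependences of the amplitude, phase and detuning of the light, is $[2\pi^2+o(1)]/A^2$ for large $A$. The lower bound covers thin, thick and multilayer masks, with or without spontaneous emission. In the absence of emission, three thin composite masks approach it, and a single thin mask gives $L<35/A^2$. In contrast, every thin adiabatic lens has $L\ge 2/(A+2)$. We also give an explicit nine-pulse mask with $A\approx202$ and $L<0.009$, to be compared with $L=0.15$ for a red-detuned thin lens of about the same area. All results are analytical.

## I. Introduction

In atom lithography, a standing wave (SW) of light acts as an array of lenses that collects an atomic beam into lines [1]. The lenses are not parabolic, and many atoms land between the lines. For a far-detuned thin lens, Cohen *et al.* found that the focal spot shrinks as the pulse area grows, while the background stays near half of the incident density [2]. A measure that accounts for all the atoms is the localization factor $L$ [3], which is one for a uniform beam and zero for ideal lines.

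Several ways of reducing $L$ are known. One far-detuned thin lens gives $L\approx0.42$, and five optimally timed kicks give $0.07$ in a classical calculation [3]. Accumulative squeezing by $n$ equal kicks gives $L\propto n^{-1/2}$ [3,4]. A doublet of a thin and a thick lens reaches $0.15$ [5]. Arun, Cohen and Averbukh showed that a single near-resonant, red-detuned SW gives $0.15$ as a thin lens and $0.1$ as a thick one [6]. Closer to resonance, they found that nonadiabatic transitions spoil the focusing.

Other work uses the internal state to gain resolution. Rabi oscillations [7] and adiabatic passage [8] can write narrow patterns in one internal level. Composite pulses can locate an atom with an error inversely proportional to the pulse area [9]. These methods mark atoms according to their position, whereas direct deposition requires all atoms to be moved. To our knowledge, the smallest $L$ attainable with a given pulse area has not been determined.

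Here we solve this problem at large area for the Hamiltonian of Ref. [6], with its light parameters allowed to vary in time. Transitions between dressed states turn out to be useful: a single thin lens cannot reach the optimal scaling without them. Our main borrowed tool is the polynomial synthesis of composite pulses [10,11].

Section II defines the model and derives two lower bounds. Section III shows which masks can be built from resonant pulses, and at what cost in area. Section IV constructs masks that reach the optimal scaling and the optimal constant. Section V treats an explicit example, Sec. VI includes spontaneous emission, and Sec. VII summarizes the results.

## II. Limits on the localization of atoms

We use the coordinate $y=kx$, and measure momentum in units of $\hbar k$ and frequency in units of $\hbar k^2/2m$. The Hamiltonian is

$$
H=p^2+\frac{\Delta(t)}2\sigma_z+\frac{\Omega(t)}2\cos y\,[\sigma_x\cos\varphi(t)+\sigma_y\sin\varphi(t)],
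\tag{1}
$$

with $\sigma_z=|g\rangle\langle g|-|e\rangle\langle e|$ and $\Omega\ge0$. The atoms enter in $|g\rangle$ with $p=0$, and the density is normalized to unit mean. The pulse area and localization factor are

$$
A=\int\Omega(t)\,dt,\qquad L=1\mp\langle\cos2y\rangle .
\tag{2}
$$

The upper sign applies to lines at the antinodes and the lower sign to lines at the nodes. Both internal states are counted. The thin and thick lenses of Ref. [6] quoted above have $A=\sqrt\pi\,\Omega_0\sigma_t\approx204$ and $709$.

We denote by $L_{\rm opt}(A)$ the infimum of $L$ over all fields of area at most $A$ and all deposition times.

### A. Arbitrary masks

In this subsection we allow spontaneous emission and any incoherent mixture of initial momenta. As usual, the quasimomentum is a classical label that changes at each emission, and traces include a sum over this label.

We first bound the harmonics $\mu_m=\langle e^{2imy}\rangle$ of the deposit, using a complex shift of the Combes–Thomas type [12]. Replace $\cos y$ by $\cos(y+\zeta)$ in the commutator of the master equation, and call the solution $\rho_\zeta$. The coupling is bounded, so the Dyson series shows that $\rho_\zeta$ is entire in $\zeta$. For real $\zeta$ the deposit is merely translated, and therefore

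$$
{\rm Tr}(e^{2imy}\rho_\zeta)=e^{-2im\zeta}\mu_m .
$$

By analyticity this also holds at $\zeta=is$, $s>0$, where

$$
\cos(y+is)=\cos y\cosh s-i\sin y\sinh s .
$$

With the first term alone we have a physical master equation, which does not increase the trace norm. The second term adds a commutator of norm at most $\Omega(t)\sinh s$. Gronwall's inequality gives $\|\rho_{is}\|_1\le e^{A\sinh s}$, and hence

$$
|\mu_m|\le\exp(A\sinh s-2|m|s).
\tag{3}
$$

Next we adapt Fejér's inequality for positive trigonometric polynomials [13]. Measure $y$ from the intended line center, and write the density as $P(\theta)=\sum_m\mu_me^{-im\theta}$ with $\theta=2y$. For an integer $N\ge2$, put $\theta_j=(2j+1)\pi/N$. Since $\cos\theta_j\le\cos(\pi/N)$,

$$
0\le\frac1N\sum_{j=0}^{N-1}\Big(\cos\frac\pi N-\cos\theta_j\Big)P(\theta_j)
=\sum_l(-1)^l\Big[\mu_{lN}\cos\frac\pi N-\frac{\mu_{lN+1}+\mu_{lN-1}}2\Big].
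$$

The term $l=0$ equals $\cos(\pi/N)-1+L$. Bounding the other terms by Eq. (3), we obtain

$$
L\ge1-\cos\frac\pi N-\frac{4e^{A\sinh s+2s}}{e^{2Ns}-1}.
\tag{4}
$$

For $s=A^{-1/3}$ and $N=\lceil A/2+2A^{1/3}\ln A\rceil$, the last term is $O(A^{-4})$. Thus every field of area at most $A$ gives

$$
L\ge\frac{2\pi^2}{A^2}\left[1-O(A^{-2/3}\ln A)\right].
\tag{5}
$$

### B. Thin adiabatic lenses

Let $\Psi(y)$ be the state just behind a mask. During a free flight of duration $t=h/2$, the operator $e^{2iy}$ evolves into $e^{ihp}e^{2iy}e^{ihp}$. Therefore

$$
\mu_1=\frac1{2\pi}\int_{-\pi}^{\pi}e^{2iy}\,\Psi^\dagger(y-h)\Psi(y+h)\,dy .
\tag{6}
$$

A thin adiabatic lens produces $\Psi=e^{i\phi(y)}|g\rangle$, where

$$
\phi=-\frac{{\rm Sgn}(\Delta)}2\int\sqrt{\Delta^2+\Omega^2\cos^2y}\;dt .
$$

This phase has period $\pi$, and $|\phi'|\le A/2$. The phase $\Theta=2y+\phi(y+h)-\phi(y-h)$ of the integrand in Eq. (6) thus increases by $2\pi$ over one period, with $|\Theta'|\le A+2$. It follows that

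$$
L=\frac1\pi\int_0^\pi(1\mp\cos\Theta)\,dy
\ge\frac1{\pi(A+2)}\int_0^\pi(1\mp\cos\Theta)\,\Theta'\,dy=\frac2{A+2}.
\tag{7}
$$

This holds for every pulse shape, detuning and flight time, including the revival times considered in Ref. [6]. The obstruction is a winding number, as in the Balian–Low theorem [14]. A two-component wave function can avoid it, because either component may vanish while the other carries the density.

## III. Synthesis of thin masks from resonant pulses

From here until Sec. VI we neglect spontaneous emission. We also drop the kinetic energy inside each mask. This is legitimate for bounding $L_{\rm opt}$: if a fixed pulse sequence is compressed in time at constant area, the evolution under Eq. (1) converges strongly to this thin-lens limit.

A thin mask is an SU(2) matrix that depends on $c=\cos y$. We write

$$
X(\alpha)=e^{i\alpha\sigma_x},\quad Y(\alpha)=e^{i\alpha\sigma_y},\quad Z(\alpha)=e^{i\alpha\sigma_z},\quad|\pm\rangle=\frac{|g\rangle\pm|e\rangle}{\sqrt2}.
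$$

A constant $Z$ rotation needs only a detuning and costs no area.

Below, $a$ is a large parameter that will be the lens strength. Rotation angles are smooth real functions on $-2\le c\le2$, and maxima refer to this interval. We call an error *negligible* if it is $O(a^{-n})$ for every $n$, uniformly for $|c|\le1$. An error $\eta$ in the state changes $\sqrt L$ by at most $\sqrt2\,\eta$, so negligible errors do not affect $L$ at order $a^{-2}$.

### A. Polynomial masks

We recall the standard factorization [10,11] in the form that we need. Use the basis $(|+\rangle,i|-\rangle)$ and put $z=e^{i\pi c/4}$. Constant $Z$ rotations are then real rotation matrices. A resonant pulse of area $\pi/2$ and phase $\pi$ is $W={\rm diag}(z,z^{-1})$.

Let $v(z)=\sum_{j=0}^dv_jz^{2j-d}$, with $v_j\in\mathbb R^2$, have unit length for $|z|=1$. For $d\ge1$, the highest coefficient of $|v|^2$ gives $v_0\cdot v_d=0$. Rotate $v_d$ onto the first axis and $v_0$ onto the second. Multiplication by $W^{-1}$ then lowers $d$ by one. By induction, the SU(2) matrix with first column $v$ is a product of $d$ pulses of area $\pi/2$ and constant $Z$ rotations. The latter determine the pulse phases.

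### B. Rotations about the $x$ and $y$ axes

Suppose that $\alpha(c)$ is odd, with $\alpha'=O(a)$ and

$$
|\alpha^{(n)}|\le C_na^{n/2}\qquad(n\ge2).
\tag{8}
$$

We show that $X(\alpha)$ can be produced, with negligible error, using the area

$$
2\max|\alpha'|+O(a^{2/3}).
\tag{9}
$$

Multiply $e^{i\alpha}$ by a fixed smooth even cutoff that equals one on $[-1,1]$ and vanishes near $\pm2$. Expand the product as $\sum_jF_jz^{2j}$. The $F_j$ are real because $\alpha$ is odd.

Put $d_j=\pi|j|/2-\max|\alpha'|$, and suppose $d_j>a^{2/3}$. In the variable $\sqrt a\,c$, the phase in the Fourier integral has a first derivative of modulus at least $d_j/\sqrt a$. Its higher derivatives are bounded by Eq. (8). Repeated integration by parts gives $|F_j|\le C_n'(\sqrt a/d_j)^n$, so the sum of all such terms is negligible.

Drop these terms and divide by a factor negligibly larger than one. This gives a polynomial $F=\sum_{|j|\le J}\tilde F_jz^{2j}$ with real coefficients, such that $|F|\le1$ on the unit circle and $F-e^{i\alpha}$ is negligible. Here $\pi J/2\le\max|\alpha'|+a^{2/3}$.

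By the Fejér–Riesz theorem, $1-|F|^2=|Q|^2$ for a real polynomial $Q$ of the same form. By Sec. III A, the mask $U$ with first column $(F,Q)$ needs the area $\pi J$. Finally,

$$
\|U-X(\alpha)\|^2=2-2\,{\rm Re}(Fe^{-i\alpha})
$$

is negligible. This proves Eq. (9). Shifting all pulse phases by $\pi/2$ gives $Y(\alpha)$ at the same cost.

### C. Rotations about the $z$ axis

Let $S(c)$ be even, with $S(0)=0$ and $|S^{(n)}|\le C_na$ for all $n\ge1$. We show that $Z(S)$ costs only $2\max|S'|+O(a^{2/3})$. The coefficient 2 is essential for the optimal constant. The difficulty lies at the node, where the light vanishes.

Choose $c_0$ as a fixed small multiple of $a^{-1/2}$, so that $|S|\le\pi/4$ for $|c|\le2c_0$. Let $\nu$ be a fixed smooth, odd, nondecreasing function of $c/c_0$. We take it to have positive slope at zero and to equal $\pi/4$ for $c\ge c_0$. We seek odd angles with

$$
Z(S)=X(\alpha_1)Y(\beta)X(\alpha_2)Y(-\nu).
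\tag{10}
$$

Moving the last factor to the left-hand side and comparing Pauli components gives

$$
\begin{aligned}
\cos\beta\;e^{i(\alpha_2+\alpha_1)}&=\cos S\cos\nu+i\sin S\sin\nu,\\
\sin\beta\;e^{i(\alpha_2-\alpha_1)}&=\cos S\sin\nu+i\sin S\cos\nu .
\end{aligned}
$$

For $|c|\le2c_0$, a solution is

$$
\begin{aligned}
\alpha_2+\alpha_1&=\arctan(\tan S\tan\nu),\\
\alpha_2-\alpha_1&=\arctan(\tan S\cot\nu),\\
\beta&=\arcsin\Big(\cos S\sin\nu\sqrt{1+\tan^2S\cot^2\nu}\Big).
\end{aligned}
\tag{11}
$$

At the origin $S$ vanishes to second order and $\nu$ only to first order. Also $\cos\beta\ge1/2$. The angles are therefore smooth and odd, and their derivatives with respect to $c/c_0$ are bounded uniformly in $a$.

For $|c|\ge c_0$, Eq. (11) reduces to

$$
\alpha_1=0,\qquad\alpha_2=S\,{\rm Sgn}(c),\qquad\beta=\frac\pi4\,{\rm Sgn}(c).
$$

These values solve Eq. (10) for any $S$, so we use them on the rest of the interval. All four angles satisfy Eq. (8). Three have slopes $O(\sqrt a)$, while $|\alpha_2'|\le\max|S'|+O(\sqrt a)$. Equation (9) now gives the stated cost.

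### D. State preparation

Let $\kappa(c)$ be a fixed odd function. Let $\Phi(c)$ have all derivatives $O(a)$, with even and odd parts $\Phi_e$ and $\Phi_o$. Applied to $|g\rangle$, the mask $X(\Phi_o)Y(\kappa)Z(\Phi_e-\Phi(0))$ gives, up to a constant phase,

$$
\Psi=\chi(y)|+\rangle+\chi(y+\pi)|-\rangle,
\tag{12}
$$

where

$$
\chi=\cos[\pi/4+\kappa(c)]\,e^{i\Phi(c)}.
\tag{13}
$$

The area needed is

$$
A\le2\max|\Phi_e'|+2\max|\Phi_o'|+O(a^{2/3}).
\tag{14}
$$

## IV. Optimal squeezing by composite masks

Consider a state of the form (12) and a flight time $h/2$, where $h=1/a$. Define the envelope $G(y)=\chi(y)e^{iay^2/2}$ for all real $y$. For focusing at the antinodes, Eq. (6) gives

$$
L=\frac1{2\pi}\int_{-\pi}^\pi\left|e^{iy}\chi(y+h)-e^{-iy}\chi(y-h)\right|^2dy
=\frac1{2\pi}\int_{-\pi}^\pi|G(y+h)-G(y-h)|^2dy .
$$

By the Cauchy–Schwarz inequality,

$$
L\le\frac2{\pi a^2}\int_{-\pi-h}^{\pi+h}|G'(y)|^2dy .
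\tag{15}
$$

The same calculation applies to a $\pi$-periodic state $\psi|g\rangle$, with $y$ measured from the line center and $G=\psi e^{iay^2/2}$. The limits in Eq. (15) are then $\pm(\pi/2+h)$.

### A. A single mask

The idea is to give neighboring lenses orthogonal internal states. Each lens can then be exactly parabolic, with a soft edge that overlaps its neighbor without interference.

Put $u=\arcsin c$ and fix $0<\delta<\pi/2$. Consider the ramp $\kappa=-\pi u/4\delta$ for $|u|\le\delta$, continued by the constants $\mp\pi/4$. The amplitude in Eq. (13) falls from one at $|y|=\pi/2-\delta$ to zero at $|y|=\pi/2+\delta$. The integral of its squared $y$ derivative is $\pi^2/8\delta$. We use a smooth odd ramp that ends slightly before $|u|=\delta$. It can be chosen to increase this integral by at most a factor $1+\epsilon$, for any $\epsilon>0$.

We need $\Phi=-ay^2/2$, up to a constant, wherever the amplitude is nonzero. This means

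$$
\Phi'(c)=a\,r(c),\qquad r(c)=\frac{\arccos c}{\sqrt{1-c^2}} .
$$

The function $r$ continues analytically through $c=1$, and $0<r\le\pi/2$ on $[0,2]$. Let $0\le b(c)\le1$ be a smooth cutoff that equals one on the ramp and vanishes for $c\ge\sin\delta$. For $c\ge0$, set

$$
\Phi_e'=-a\,b\,\frac u{\cos u},\qquad\Phi_o'=a\,r-\Phi_e',
$$

and extend by parity. Then $\Phi'=ar$ for all $c\ge0$. On the ramp, $\Phi_o'=a\pi/(2\cos u)$, so $\Phi'=ar$ on its negative half as well.

The two slopes are at most $a\delta/\cos\delta$ and $a\pi/(2\cos\delta)$. Equations (14) and (15) give

$$
A\le a\,\frac{\pi+2\delta}{\cos\delta}+O(a^{2/3}),\qquad L\le\frac{(1+\epsilon)\pi}{4\delta a^2}.
$$

At $\delta=1/2$, the constant $\pi(\pi+2\delta)^2/(4\delta\cos^2\delta)$ equals $34.98\ldots$. Thus, for all sufficiently large $A$, one thin mask achieves

$$
L<35/A^2 .
\tag{16}
$$

### B. Three masks

The gradient of the Rabi frequency is largest at a node. To reach the constant $2\pi^2$, we first gather all the atoms near the nodes at a cost $o(A)$, and spend the remaining area there.

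Fix an odd integer $q\ge3$ and put $w=\pi/q$. Define

$$
G(y)=\sqrt q\,\cos\vartheta(|y|)\quad(|y|\le w),\qquad G=0\quad(|y|>w).
$$

Here $\vartheta$ is smooth and nondecreasing, vanishes near zero, and obeys $\vartheta(y)+\vartheta(w-y)=\pi/2$. Such complementary windows are familiar in signal processing [15]. Taking $\vartheta$ close to $\pi y/2w$, we have

$$
\int G^2dy=\pi,\qquad\int G'^2dy\le(1+\epsilon)\frac{\pi^3}{4w^2}.
\tag{17}
$$

*First mask.* We use a fractional revival [16], as in a Talbot array illuminator [17]. For odd $q$ and integer $p$, the Gauss sum formula gives

$$
e^{2\pi ip^2/q}=\sum_{j\bmod q}\eta_je^{-2ijwp},\qquad|\eta_j|=q^{-1/2},\quad\eta_{-j}=\eta_j .
$$

Consequently, a flight of duration $2\pi/q$ transforms

$$
\chi_1(y)=\sum_{j\in\mathbb Z}\eta_jG(y-2jw)\quad\text{into}\quad\sum_{l\in\mathbb Z}G(y-2\pi l).
$$

The terms of $\chi_1$ have disjoint supports. Its modulus is $\cos\vartheta(y)$, with $\vartheta$ extended evenly and with period $2w$. Since $\pi$ is an odd multiple of $w$, the function $\kappa=\vartheta-\pi/4$ is odd in $c$.

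The phase of $\chi_1$ is constant on each support, and we interpolate it smoothly across the gaps. Both $\kappa$ and this phase can be taken constant near $c=\pm1$. Hence $\chi_1$ has the form (13) with smooth functions independent of $a$, and it costs $O(a^{2/3})$.

*Second mask.* After the flight, the packets at even multiples of $\pi$ are in $|+\rangle$, and those at odd multiples are in $|-\rangle$. All lie in $|c|\ge1/2$. A $Y$ rotation through a fixed odd angle, equal to $\pi/4$ for $c\ge1/2$, returns them to $|g\rangle$. This also costs $O(a^{2/3})$.

The state is now $\sum_lG(y-\pi l)|g\rangle$. A flight of duration $\pi/4$ multiplies the component $p=2n$ by $(-1)^n$. It therefore shifts the packets by $\pi/2$, onto the nodes.

*Third mask.* Apply $Z(S)$ with $S'(c)=-a\,b\,u/\cos u$. The even cutoff $b$ now equals one on the packets and vanishes for $|c|\ge\sin w$. Each packet acquires the phase $-au^2/2$. By Sec. III C and Eqs. (15) and (17), the total area and the final localization factor satisfy

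$$
A\le\frac{2aw}{\cos w}+O(a^{2/3}),\qquad L\le\frac{(1+\epsilon)\pi^2}{2a^2w^2}.
$$

It follows that

$$
\limsup_{A\to\infty}A^2L_{\rm opt}(A)\le\frac{2\pi^2(1+\epsilon)}{\cos^2(\pi/q)}
$$

for every $\epsilon>0$ and every odd $q\ge3$. Together with Eq. (5), this proves our main result:

$$
\boxed{\;\lim_{A\to\infty}A^2L_{\rm opt}(A)=2\pi^2\;}
\tag{18}
$$

The limiting cosine window is the one known from optimal phase estimation [18]. There the probe state is assumed to be available. Equation (18) shows that a SW can prepare the corresponding state from a uniform beam, with no loss of atoms and no extra area at leading order.

## V. An explicit mask of moderate area

The preceding constructions are asymptotic. We now give a mask with the area of the thin lens of Ref. [6]. It has $a=40$, a flight time $1/80$, and three parts applied in the following order.

1. A blue-detuned pulse $\Omega=\Omega_1\,{\rm sech}(t/\tau)$, with $\Omega_1\tau=160/7$ and $\Delta=2\Omega_1/3$, corrects the aberration.
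2. Seven resonant $\pi/2$ pulses sort the atoms according to $|g\rangle\to f(c)|+\rangle+f(-c)|-\rangle$.
3. One resonant pulse $X(19\pi c)$ focuses them.

The total area is $A=(160/7+7/2+38)\pi\approx202.2$.

For the sorting step we use the eight-coefficient Daubechies filter [14],

$$
M(\omega)=\frac1{\sqrt2}\sum_{k=0}^7m_ke^{ik\omega},\qquad|M(\omega)|^2=\frac{35}{32}\int_\omega^\pi\sin^7v\,dv .
$$

Its real coefficients are, to four decimals,

$$
0.2304,\ 0.7148,\ 0.6309,\ -0.0280,\ -0.1870,\ 0.0308,\ 0.0329,\ -0.0106 .
$$

We take $f=e^{-7i\omega/2}M(\omega)$ with $\omega=\pi(1-c)/2$. Then $|f(c)|^2+|f(-c)|^2=1$. The corresponding SU(2) matrix contains only the powers $z^{-7},z^{-5},\dots,z^7$, and it obeys $U(-c)=\sigma_zU(c)\sigma_z$. In the basis of Sec. III A, this symmetry says that its coefficients are real. Seven pulses therefore produce it exactly.

The first pulse is solved by the Rosen–Zener formula [19]. Put $\xi=80c/7$ and $D=\Delta\tau/2=160/21$. The excited amplitude has modulus at most ${\rm sech}\,\pi D$. Up to a constant phase, the ground amplitude is

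$$
\frac{\Gamma(\frac12-iD)^2}{\Gamma(\frac12-iD-\xi)\,\Gamma(\frac12-iD+\xi)} .
$$

By the reflection formula, the state is within $10^{-9}$ of $e^{iS}|g\rangle$, where

$$
S={\rm const}-\pi\xi+2\,{\rm Im}\ln\Gamma(\tfrac12+\xi+iD).
$$

Hence

$$
\frac{dS}{d\xi}=-\pi+2\sum_{n\ge0}B(n+\tfrac12+\xi),\qquad B(v)=\frac D{v^2+D^2}.
$$

The sum is a midpoint rule for $\int_\xi^\infty B\,dv=\pi/2-\arctan(\xi/D)$. Its error is at most $\frac18\int|B''|dv<1/(3D^2)$.

Write $f=-e^{i\pi c}f_0$, where $f_0=e^{-3i\omega/2}M$. To the accuracy just stated, the state behind the mask has the form (12), with $\chi=f_0e^{i\Phi}$ and

$$
\left|\frac{\Phi'(c)}a-\frac\pi2+\frac47\arctan\frac{3c}2\right|<0.0033 .
\tag{19}
$$

We now apply Eq. (15). Up to a phase factor, $G'=-f_0'\sin y+ia\varepsilon f_0$, where $\varepsilon=y-\Phi'(c)\sin y/a$ is the landing error of a ray.

On the end intervals $\pi\le|y|\le\pi+h$, we use $f_0(-1)=0$ and $|f_0'|<2.1$. These give $|G'|<0.15$, so the end intervals contribute less than $10^{-6}$. With $\|F\|^2=(2/\pi)\int_{-\pi}^\pi|F|^2dy$, we have

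$$
L\le\left(\|f_0'\sin y\|/a+\|\varepsilon f_0\|\right)^2+10^{-6}.
\tag{20}
$$

Three contributions remain to be bounded.

*Diffraction.* Changing variables to $\omega$, and using $\sin y\le1$ and Parseval's identity,

$$
\|f_0'\sin y\|^2\le\pi\sum_k(k-\tfrac32)^2m_k^2<0.605\,\pi .
$$

The first term in the parentheses of Eq. (20) is thus below $0.0345$.

*Residual aberration.* For $y=\pi/2-u$, Eq. (19) shows that $\varepsilon$ is within $0.0033$ of

$$
E(u)=\frac\pi2(1-\cos u)-u+\frac47\,T(u)\cos u,\qquad T=\arctan\Big(\frac32\sin u\Big).
$$

On $[0,\pi/2]$, the three terms of $-(T\cos u)''=T\cos u+2T'\sin u-T''$ are nonnegative and at most $0.75$, $1$ and $1.97$. Hence $|E''|<2.2$. At $u=0,0.1,\dots,1.5,\pi/2$, the values of $10^3E$, rounded to integers, are

$$
0,\,-8,\,-6,\,-2,\,2,\,5,\,6,\,5,\,4,\,2,\,0,\,-1,\,-2,\,-2,\,-1,\,-1,\,0 .
$$

The largest in modulus is $E(0.1)=-0.0076$. Linear interpolation errs by at most $2.2\times0.1^2/8$, so $|E|<0.011$ on this interval.

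We also have $E(-u)=\pi(1-\cos u)-E(u)$. Thus $\varepsilon$ is the sum of a term $\pi(1-\cos u)$, present only for $u<0$, and a remainder smaller than $0.0143$. Since $\|f_0\|^2=2$, the remainder contributes less than $0.0203$ to $\|\varepsilon f_0\|$.

*Overlap of neighboring lenses.* The term $\pi(1-\cos u)$ contributes at most $\sqrt I$, where

$$
I=4\pi\int_0^{\pi/2}(1-\cos u)^2|f_0(-\sin u)|^2du
=\frac{35\pi}8\int_0^{\pi/2}K(2v/\pi)\cos^7v\,dv .
$$

Here we integrated by parts, with $K(s)=\int_0^{\arcsin s}(1-\cos u)^2du$. From $K'\le s^4/[4(1-s^2)]$ we get $K\le s^5/[20(1-s^2)]$. Using also $\cos(\pi s/2)\le1-s^2$,

$$
I\le\frac7{\pi^4}\int_0^{\pi/2}v^5\cos^6v\,dv<(0.0380)^2 .
$$

The last integral is elementary and equals $0.0198\ldots$.

The three contributions add up to less than $0.0928$. Equation (20) therefore gives

$$
L<0.0087\qquad\text{at}\quad A\approx202.2 .
\tag{21}
$$

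This is more than 17 times smaller than the thin-lens value of Ref. [6]. It is more than 11 times smaller than their thick-lens value, which uses 3.5 times the area. It also lies below $2/(A+2)\approx0.0098$, so no thin adiabatic lens of this area can match it.

## VI. Spontaneous emission and beam divergence

The single masks of Secs. IV A and V leave the atoms partly excited. Let $\gamma$ be the decay rate, $t_M$ the duration of the mask, and $L_0$ the localization factor found above. We keep the thin-lens approximation and allow a spread of initial momenta $p_0$.

The dissipator has norm at most $2\gamma$. Emission inside the mask thus changes the state by at most $2\gamma t_M$ in trace norm, and changes $L$ by no more than this.

During the flight, the total density does not depend on the coherence between $|g\rangle$ and $|e\rangle$. A recoil $p_r$ only displaces the excited-state part of the deposit, by at most $|p_r|/a$. For the emission pattern $\frac38(1+p_r^2)$ used in Ref. [6], the recoil has zero mean and $\langle p_r^2\rangle=2/5$. An initial momentum $p_0$ displaces both parts by $p_0/a$.

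Each part of the undisturbed deposit is even in $y$. A displacement $d$ therefore multiplies its contribution to $\langle\cos2y\rangle$ by $\cos2d\ge1-2d^2$. Hence

$$
L\le L_0+\frac2{a^2}\Big(\langle p_0^2\rangle+\frac25\Big)+2\gamma t_M .
\tag{22}
$$

The $A^{-2}$ scaling of a single mask thus survives a fixed beam divergence and any amount of decay in flight. For the mask of Sec. V, decay in flight adds at most $5\times10^{-4}$.

Decay inside the mask is more restrictive. For chromium, $\gamma=238$ [6], and the last term of Eq. (22) is below $0.005$ when $t_M\le10^{-5}$. This is much shorter than the $\sigma_t=6\times10^{-4}$ of Ref. [6]. Our comparison is therefore at equal pulse area, with a higher peak intensity and pulsed light. The three-mask scheme also requires the excited state to survive its first flight, and so calls for a narrow transition.

## VII. Summary

We have found the best localization of two-level atoms by a standing wave of large pulse area, $L_{\rm opt}\sim2\pi^2/A^2$. A single thin composite mask comes within a factor of 1.8 of this limit, whereas a thin adiabatic lens cannot do better than $2/(A+2)$. The gain comes from overlapping parabolic lenses that act on orthogonal internal states. A nine-pulse mask already gives $L<0.009$ at $A\approx202$. The optimum under simultaneous limits on the peak intensity and the excited-state lifetime remains open.
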